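# Emergence of Lorentz Invariance in Noncollinear Antiferromagnetic Spin Chains for Arbitrary Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the most general two-derivative sigma model for a Heisenberg chain with noncollinear classical order. It has 21 couplings and up to six spin wave velocities. We obtain its one-loop renormalization group equations in closed form, and prove that every initial condition with positive energy flows to the Lorentz invariant $SO(3)\times SO(3)$ principal chiral model. For spin $S$, the symmetry breaking that survives to the onset of strong coupling is $O(S^{-3/2})$. For time reversal invariant models on any coset of a compact semisimple group, we prove that the theory splits into Lorentz invariant sectors at the end of the flow. None of these results assumes closeness to a fixed point. On a simple group of rank two or more, several velocities can survive.

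&nbsp;

Antiferromagnets with noncollinear classical order are described at large spin by non-linear sigma models (NLSM) whose field is a rotation matrix [1-3]. Their spin waves need not share a velocity. The exact results for relativistic models [4] therefore apply only if Lorentz invariance emerges at long distances, in the sense of Chadha and Nielsen [5]. Rao and Sen [1] computed the four one-loop $\beta$-functions for the spiral phase of the frustrated chain. By numerical integration, they found a flow to the principal chiral model. The same behavior was later seen numerically in spin tubes with three distinct velocities [6].

For equal velocities, the one-loop flow is the Ricci flow [7], for which symmetry enhancement [8] and global behavior [9-11] are well studied. For unequal velocities, the one-loop integrals on a general coset were written down in Ref. [12]. The published analytic results that we know of are local: flows linearized in the velocity differences [12,13], and an expansion in the difference between the time and space metrics [14].

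In this Letter, we settle the global problem. We first choose variables in which the flow becomes a Ricci flow coupled to heat equations for the velocities. We show that the sum of the velocities is a Lyapunov function, and that the total departure from the Ricci flow is consequently finite. We use this to prove convergence for $SO(3)$, with exact exponents. Finally, we treat general symmetry groups.

The chain studied in Ref. [1] is

$$H=J_1\sum_i\big(1+(-1)^i\delta\big)\,{\bf S}_i\cdot{\bf S}_{i+1}+J_2\sum_i{\bf S}_i\cdot{\bf S}_{i+2}. \tag{1}$$

Its classical ground state is a spiral for $1-\delta^2<4J_2/J_1<(1-\delta^2)/\delta$. For this or any other noncollinear chain, the field is a matrix $R(x,t)$ in $G=SO(3)$. We also allow $G$ to be any compact semisimple group. Its Lie algebra $\mathfrak g$ has dimension $n$ and the product $u\cdot v=-\frac12{\rm tr}({\rm ad}_u{\rm ad}_v)$. With $a_t=R^{-1}\partial_tR$ and $a_x=R^{-1}\partial_xR$, the general two-derivative Lagrangian with spin rotation symmetry is

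$${\cal L}=\tfrac12\,a_t\cdot\chi a_t+a_t\cdot\gamma a_x-\tfrac12\,a_x\cdot\rho a_x . \tag{2}$$

The susceptibility $\chi$ and the stiffness $\rho$ are symmetric matrices that need not commute. For $SO(3)$ we let $\gamma$ be arbitrary, which gives 21 couplings. For other groups we impose time reversal, so that $\gamma=0$ at all scales.

We assume that there are no one-derivative terms. In a spiral, the only such term is absorbed in the pitch. For a noncoplanar state, invariance under reflection combined with time reversal forbids them while allowing all 21 couplings. Our only other assumption is $\chi,\rho>0$. This holds whenever the classical state is an energy minimum with three linearly dispersing spin waves, as it is throughout the spiral phase of (1) [1].

Let $m=\chi a_t+\gamma a_x$, and regard ${\cal J}=(a_x,m)$ as an element of the Lie algebra with bracket and invariant form

$$[(a,m),(a',m')]=\big([a,a'],\,[a,m']+[m,a']\big),\qquad \eta\big((a,m),(a',m')\big)=-a\cdot m'-m\cdot a' . \tag{3}$$

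The energy density is a positive quadratic form, $h=\frac12\eta({\cal J},E{\cal J})$. Hence $E$ is diagonalizable, with $n$ positive and $n$ negative eigenvalues. These are the velocities of the right-moving and left-moving spin waves.

The two families of eigenvectors span $\eta$-orthogonal subspaces on which $\eta$ is definite. We can therefore write them as graphs,

$$e^\pm(u)=\frac{(u,\ \mp Ku-bu)}{\sqrt2},\qquad Ee^+(u)=e^+(Au),\qquad Ee^-(u)=-e^-(Bu). \tag{4}$$

Here $K$ is a positive symmetric matrix and $b$ is antisymmetric. The velocity operators $A$ and $B$ are positive and symmetric with respect to $K$. If $\gamma=0$, then $b=0$, $A=B$, $\chi=KA^{-1}$ and $\rho=KA$. Thus $K$ is the matrix form of the inverse coupling $\sqrt{\chi\rho}$.

We view $K$ as a left-invariant metric $\langle\,,\rangle$ on $G$. Its Levi-Civita connection is $\nabla$, its Laplacian is $\Delta={\rm tr}\nabla^2$, and its curvatures are ${\rm Rm}$, ${\rm Ric}$ and ${\cal R}$. All norms are taken with $K$. The extreme eigenvalues $K_{\max}$ and $K_{\min}$ are taken relative to $u\cdot v$. We set

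$$\bar K=(\det K)^{1/n},\qquad \sigma=\ln\frac{K_{\max}}{K_{\min}},\qquad \nu^2=|A^\circ|^2+|B^\circ|^2, \tag{5}$$

where $\circ$ denotes the traceless part. At the length scale $l$ we use the variable $s=\frac1{2\pi}\ln(l/l_0)$, where $l_0$ is the lattice spacing, and a dot means $d/ds$. Our results are as follows.

(i) For $G=SO(3)$ and all initial couplings, the one-loop flow ends at a finite $s_*$, where $K\to0$. The operators $A$ and $B$ tend to positive multiples $c_R$ and $c_L$ of the identity. Moreover $\sigma=O(\bar K^2)$, and $\nu/\bar K^{3/2}$ has a finite limit, which is non-zero unless $\nu=0$ initially. Up to a total derivative and terms of relative size $\sigma+\nu$,

$${\cal L}=\frac{\bar K}{c_R+c_L}\,(a_t+c_Ra_x)\cdot(a_t-c_La_x). \tag{6}$$

This is the principal chiral model in a frame moving with velocity $(c_R-c_L)/2$.

(ii) Include any finite number of loops. For a chain of large spin $S$, the flow reaches any sufficiently large fixed value $\bar K=K_0$ with $\sigma+\nu=O\big((K_0/S)^{3/2}\big)$, where velocities are measured in units of their bare scale. The symmetry thus emerges while the coupling is still weak.

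(iii) Take a time reversal invariant model on any coset $G/H$ of positive dimension, with any initial couplings. The one-loop flow ends at a finite $s_*$, and every velocity has a positive limit. As $\tau=s_*-s\to0$, both ${\cal R}$ and $|{\rm Rm}|$ lie between positive multiples of $1/\tau$, while

$$\tau|\nabla A|^2\to0,\qquad \tau\int_{s_*-2\tau}^{s_*-\tau}|\nabla^2A|^2\,ds\to0 . \tag{7}$$

As explained below, this means that the leading interactions form a sum of relativistic models, one for each limiting velocity.

(iv) On every simple group of rank at least two, there are initial couplings for which more than one velocity survives.

We first derive the flow. We use the first-order doubled formalism [15], in which the one-loop calculation is known for $E^2=1$ [16]. Put $m=R^{-1}(\partial_x\varphi)R$, a change of variables with a field-independent Jacobian. Then ${\cal J}=\ell^{-1}\partial_x\ell$, where $\ell=(R,\varphi)$ lies in the group $G\ltimes\mathfrak g$ with Lie algebra (3).

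Let $X={\rm ad}_{\cal J}$, $Y={\rm ad}_{E{\cal J}}$ and $D=\partial_x+X$. Under $\delta\ell=\ell\,\Xi$ we have $\delta{\cal J}=D\Xi$, and the action $\int(m\cdot a_t-h)$ varies by $\int\eta(\Xi,\partial_t{\cal J}+DE{\cal J})$. The second variation along $\ell e^{\Xi}$ depends on the background only through ${\cal J}$. By power counting, the logarithmic divergence is then a quadratic form in ${\cal J}$, and we may compute it for constant ${\cal J}$. The quadratic action is

$$\tfrac12\int\eta\Big(\Xi,\ \big[D\partial_t+DED-\tfrac12(YD+DY)\big]\Xi\Big). \tag{8}$$

For $\Xi\propto e^{i(kx-\omega t)}$, the frequencies are the eigenvalues of

$$kE-i(EX-Y)+\frac{[Y,X]}{2k}+O(k^{-2}). \tag{9}$$

The correction to $h$ is the zero-point energy $\int_0^\infty\frac{dk}{4\pi}\big(\sum_+\omega-\sum_-\omega\big)$, where $\pm$ label right and left movers.

Choose eigenvectors $Ee_\lambda=v_\lambda e_\lambda$ with $\eta(e_\lambda,e_\mu)=\pm\delta_{\lambda\mu}$. Write ${\cal J}=\sum{\cal J}_\lambda e_\lambda$ and $f_{\lambda\alpha\beta}=\eta(e_\lambda,[e_\alpha,e_\beta])$. Since $f$ is totally antisymmetric, the diagonal elements of $X$, $Y$ and $[Y,X]$ vanish. So first-order perturbation theory contributes nothing. At second order, pairs of modes moving in the same direction cancel. For $\alpha\in+$ and $\beta\in-$,

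$$(EX-Y)_{\alpha\beta}=\sum_\lambda(v_\lambda-v_\alpha)f_{\lambda\alpha\beta}{\cal J}_\lambda,\qquad (EX-Y)_{\beta\alpha}=\sum_\mu(v_\mu-v_\beta)f_{\mu\alpha\beta}{\cal J}_\mu .$$

Integrating over a momentum shell gives

$$\dot h=-\sum_{\alpha\in+,\ \beta\in-}\ \sum_{\lambda,\mu}f_{\lambda\alpha\beta}f_{\mu\alpha\beta}\,\frac{(v_\lambda-v_\alpha)(v_\mu-v_\beta)}{v_\alpha-v_\beta}\,{\cal J}_\lambda{\cal J}_\mu . \tag{10}$$

We now express this in the variables (4). For $SO(3)$, the contribution of $b$ to $f$ is proportional to ${\rm tr}\,b=0$; correspondingly, $b$ multiplies a total derivative in ${\cal L}$. For the other groups, $b=0$. In both cases, the Koszul formula gives

$$f\big(e^\pm(u),e^\pm(v),e^\mp(w)\big)=\pm\langle\nabla_wu,v\rangle/\sqrt2 .$$

Let $p_i$ and $q_j$ be orthonormal eigenbases of $A$ and $B$, with eigenvalues $A_i$ and $B_j$. Define $\Gamma_{l;ik}=\langle\nabla_{q_l}p_i,p_k\rangle$ and $\tilde\Gamma_{k;jl}=\langle\nabla_{p_k}q_j,q_l\rangle$. Both are antisymmetric in their last two indices, and

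$$(\nabla_lA)_{ik}=(A_i-A_k)\Gamma_{l;ik},\qquad (\nabla_kB)_{jl}=(B_j-B_l)\tilde\Gamma_{k;jl}.$$

Invariant vector fields on a compact group have no divergence. Hence

$${\rm Ric}(p_i,q_j)=-\sum_{kl}\Gamma_{l;ik}\tilde\Gamma_{k;jl},\qquad (\Delta A)_{ii'}=-\sum_{kl}\Gamma_{l;ik}\Gamma_{l;i'k}(A_i+A_{i'}-2A_k).$$

For ${\cal J}=e^+(u_+)+e^-(u_-)$, we have $h=\frac12\langle u_+,Au_+\rangle+\frac12\langle u_-,Bu_-\rangle$. Holding ${\cal J}$ fixed requires

$$\dot u_+=-\dot u_-=-\tfrac12K^{-1}\big[(\dot K+\dot b)u_+-(\dot K-\dot b)u_-\big].$$

It follows that

$$\dot h=\tfrac12\langle u_+,\dot Au_+\rangle+\tfrac12\langle u_-,\dot Bu_-\rangle+\tfrac12\sum_{ij}(A_i+B_j)\,(\dot K-\dot b)(p_i,q_j)\,u_+^iu_-^j . \tag{11}$$

Here $\dot A$ and $\dot B$ are derivatives of matrix elements in orthonormal frames transported by $-\frac12K^{-1}(\dot K+\dot b)$ and $-\frac12K^{-1}(\dot K-\dot b)$ respectively. We compare (10) with (11), using the identity

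$$(A_k+B_j)(A_i+B_l)=(A_i+B_j)(A_k+B_l)+(A_i-A_k)(B_j-B_l)$$

in the mixed terms. The result is

$$\dot K-\dot b=-{\rm Ric}+P,\qquad \dot A=\tfrac12\Delta A-N, \tag{12}$$

where

$$P(p_i,q_j)=\sum_{kl}\frac{2(\nabla_lA)_{ik}(\nabla_kB)_{jl}}{(A_i+B_j)(A_k+B_l)},\qquad N_{ii'}=\sum_{kl}\frac{(\nabla_lA)_{ik}(\nabla_lA)_{i'k}}{A_k+B_l}. \tag{13}$$

The equation for $B$ follows by exchanging $A$ and $B$. These equations are exact in the velocity differences. They are smooth in the couplings, since only sums of velocities occur in the denominators.

As a check, take $G=SO(3)$ with diagonal $K$ and $A=B={\rm diag}(c_1,c_2,c_3)$. Then (12) becomes

$$\begin{aligned}
\dot K_1&=-\frac{K_1^2-(K_2-K_3)^2}{2K_2K_3}\ \frac{c_1^2+c_2c_3}{c_1(c_2+c_3)},\\
\dot c_1&=\frac{(K_1+K_2-K_3)^2(c_1+c_3)(c_2-c_1)+(K_1-K_2+K_3)^2(c_1+c_2)(c_3-c_1)}{4K_1K_2K_3(c_2+c_3)},
\end{aligned} \tag{14}$$

and cyclic permutations. The substitution $K_1=K_2=1/g_1g_3$, $K_3=1/g_2g_4$, $c_1=c_2=cg_1/g_3$, $c_3=cg_2/g_4$ gives the four $\beta$-functions of Ref. [1].

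We next establish the estimate on which everything else rests. From (12),

$$\dot A_{ii}=-\sum_{kl}\Gamma_{l;ik}^2\,\frac{(A_i-A_k)(A_i+B_l)}{A_k+B_l}.$$

Summing over $i$ and symmetrizing in $i$ and $k$, we find

$$\begin{aligned}
\frac{d}{ds}{\rm tr}A&=-\sum_{ikl}\frac{(\nabla_lA)_{ik}^2}{A_k+B_l},\\
\frac{d}{ds}{\rm tr}A^{-1}&=\frac12\sum_{ikl}\Gamma_{l;ik}^2(A_i-A_k)\,\frac{(1+B_l/A_i)^2-(1+B_l/A_k)^2}{(A_i+B_l)(A_k+B_l)}\ \le\ 0,
\end{aligned} \tag{15}$$

and likewise for $B$. Let $\bar c$ and $1/\underline c$ be the initial values of ${\rm tr}A+{\rm tr}B$ and ${\rm tr}A^{-1}+{\rm tr}B^{-1}$. By (15), all velocities stay in $[\underline c,\bar c]$.

Put ${\cal D}=|\nabla A|^2+|\nabla B|^2$. The sum ${\rm tr}A+{\rm tr}B$ decreases at a rate of at least ${\cal D}/2\bar c$. The Cauchy-Schwarz inequality gives $|P|\le{\cal D}/4\underline c^2$. Therefore, over the whole life of the flow,

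$$\int{\cal D}\,ds\le2\bar c^2,\qquad \int|P|\,ds\le\Lambda\equiv\frac{\bar c^2}{2\underline c^2}. \tag{16}$$

The total departure from the Ricci flow is thus finite, with a bound that does not depend on $K$. Also, ${\rm tr}A^r$ has derivative $O({\cal D})$ for each $r=1,\dots,n$, because ${\rm tr}(A^{r-1}\Delta A)=-\langle\nabla A^{r-1},\nabla A\rangle$. These traces converge, and so do those of $B$. Hence every velocity has a limit.

To locate the end of the flow, we adapt an eigenvalue argument from the Ricci flow [10]. Let $T_a$ be an eigenbasis of $K$, orthonormal for $u\cdot v$. Its structure constants satisfy $\sum_{bc}\kappa_{abc}^2=2$, and

$${\rm Ric}(T_a,T_a)=\frac14\sum_{bc}\kappa_{abc}^2\,\frac{K_a^2-(K_b-K_c)^2}{K_bK_c}. \tag{17}$$

If $K_a=K_{\max}$ and $K_b\ge K_c$, the numerator is at least $K_c(2K_b-K_c)\ge K_bK_c$. If $K_a=K_{\min}$, it is at most $K_bK_c$. The eigenvalues are Lipschitz functions of $s$, and for almost every $s$ we obtain

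$$\dot K_{\max}\le-\tfrac12+|P|K_{\max},\qquad \dot K_{\min}\ge-\tfrac12-|P|K_{\min}. \tag{18}$$

By (16), the first inequality keeps $K$ bounded and forces the flow to end at a finite $s_*$. Since the velocities and $b$ remain under control, it can end only if $\liminf K_{\min}=0$. Integrating (18) then gives

$$s_*\le2e^{\Lambda}K_{\max}(0),\qquad K_{\min}(s)\le\tfrac12e^{\Lambda}(s_*-s). \tag{19}$$

We now prove (i). For $SO(3)$, order the eigenvalues as $K_1\ge K_2\ge K_3$. From (12) and (17),

$$\dot\sigma=-\frac{(K_1-K_3)(K_1-K_2+K_3)}{K_1K_2K_3}+O(|P|),\qquad\text{so that}\qquad \dot\sigma\le-\frac{1-e^{-\sigma}}{K_1}+2|P| . \tag{20}$$

For $P=0$, this is the known rounding of the three-sphere [9]. In general, it shows that $\sigma-2\int_0^s|P|$ is non-increasing. By (16), $\sigma$ is bounded and has a limit, and $\int(1-e^{-\sigma})\,ds/K_1$ is finite.

Since $\sigma$ is bounded, (19) shows that $K_1$ is at most a constant times $s_*-s$. Thus $K\to0$ and $\int ds/K_1=\infty$. The limit of $\sigma$ must therefore be zero.

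At $\sigma=0$, the derivative $\nabla_l$ acts on traceless symmetric matrices as a spin-2 generator divided by $2\sqrt{\bar K}$. The Casimir is 6, so near $\sigma=0$,

$${\cal D}=\frac{3\nu^2}{2\bar K}\,\big(1+O(\sigma)\big). \tag{21}$$

Now $\int{\cal D}\,ds$ is finite, $\int ds/\bar K$ is infinite, and $\nu$ has a limit because the velocities do. Hence $\nu\to0$. Setting $K=\bar K$, $A=c_R$ and $B=c_L$ in (4) gives the Lagrangian (6).

To find the rates, define $d\theta=ds/2\bar K$, so that $\theta\to\infty$. We use (20), (21) and $\frac d{ds}|A^\circ|^2=-|\nabla A|^2-2\langle A^\circ,N\rangle$. They give

$$\frac{d\ln\bar K}{d\theta}=-1+O(\sigma+\nu^2),\qquad \frac{d\sigma}{d\theta}=-2\sigma+O(\sigma^2+\nu^2),\qquad \frac{d\nu}{d\theta}=-\tfrac32\nu\,\big(1+O(\sigma+\nu)\big). \tag{22}$$

As $\sigma+\nu\to0$, these first imply $\sigma+\nu=O(e^{-\theta})$. The relative errors in the first and third equations are then integrable. So $\bar Ke^{\theta}$ has a positive limit, and $\nu e^{3\theta/2}$ has a limit which is positive unless $\nu\equiv0$. The second equation now has a source $O(e^{-3\theta})$, which gives $\sigma=O(e^{-2\theta})$. This proves (i).

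For (ii), we use the standard structure of renormalized perturbation theory. An $L$-loop term is $\bar K^{1-L}$ times a smooth function of $K/\bar K$, $A$ and $B$, relative to the one-loop term. The bare $K$ of a spin chain is proportional to $S$, and the overall scale of the velocities is removed by a choice of time unit. On any fixed interval of $\theta$, the flow therefore stays within $O(1/S)$ of a one-loop trajectory which does not depend on $S$. By (i), it enters the region where $\sigma+\nu$ is small.

The $SO(3)\times SO(3)$ symmetry prevents any loop from generating $\sigma$ or $\nu$ when both vanish. Hence, in this region,

$$\frac{d}{d\theta}(\sigma+\nu)\le\Big[-\tfrac32+C(\sigma+\nu)+\frac C{\bar K}\Big](\sigma+\nu),\qquad \frac{d\ln\bar K}{d\theta}=-1+O\Big(\sigma+\nu+\frac1{\bar K}\Big).$$

Here and below, $C$ denotes positive constants independent of the scale. As long as $\bar K\ge K_0$ with $K_0$ large, $\sigma+\nu$ and $\bar K$ both decay exponentially. So $\int(\sigma+\nu)\,d\theta$ is bounded and $\int d\theta/\bar K\le C/K_0$, which also keeps the drift of the mean velocities small. It follows that $\bar K$ is of order $Se^{-\theta}$ and $\sigma+\nu\le Ce^{-3\theta/2}$. This is (ii).

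Finally, we turn to general groups and cosets, with $\gamma=0$ and $A=B$. Let $H$ be a closed subgroup, with $\mathfrak g=\mathfrak h\oplus\mathfrak m$. Consider $H$-invariant, block diagonal couplings on $G$, with $K=\epsilon$ and $A$ equal to a number on $\mathfrak h$. For $u,v\in\mathfrak m$ and $z\in\mathfrak h$, the Koszul formula gives

$$\langle\nabla_uv,z\rangle=\tfrac\epsilon2\,[u,v]\cdot z,\qquad \langle\nabla_zu,v\rangle=\langle[z,u],v\rangle-\tfrac\epsilon2\,[u,v]\cdot z . \tag{23}$$

The components with exactly two arguments in $\mathfrak h$ vanish, and those with three in $\mathfrak m$ form the connection of $G/H$. Since ${\rm ad}_z$ commutes with $A$, the orthonormal components of $\nabla A$ equal their coset values up to $O(\sqrt\epsilon)$. The $\mathfrak m$ block of $\Delta A$ also converges as $\epsilon\to0$, because $\langle\Delta A,A'\rangle=-\langle\nabla A,\nabla A'\rangle$ for every $H$-invariant $A'$. By O'Neill's formulas [17], the $\mathfrak m$ block of ${\rm Ric}$ tends to the Ricci tensor of $G/H$.

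In the same limit, the fluctuations along $H$ decouple. Once normalized, they mix with the others only at order $\sqrt\epsilon$, and their own loop depends only on the $\mathfrak h$ components of the background. The $\mathfrak m$ block of the flow thus becomes that of the coset model. So (12), (13), (15), (16) and the first inequality in (18) hold on $G/H$. In particular, $s_*$ is finite and the velocities converge.

To prove the rest of (iii), we need to control the curvature. On a compact homogeneous space, invariant functions are constant and invariant vector fields have no divergence, so we may integrate by parts pointwise. Both $P$ and $N$ are quadratic in $\nabla A$, with coefficients that are smooth functions of $A$. Hence

$$|P|+|N|\le C{\cal D},\qquad |\nabla P|\le C\big({\cal D}^{1/2}|\nabla^2A|+{\cal D}^{3/2}\big).$$

We write $*$ for contractions. Varying the connection and commuting derivatives gives

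$$\frac d{ds}|\nabla A|^2=-|\nabla^2A|^2+2\langle\Delta A,N\rangle+({\rm Rm}+P)*\nabla A*\nabla A+(\nabla{\rm Rm}+\nabla P)*A*\nabla A .$$

Hamilton's equation for the curvature [18], with the term $\nabla^2P*{\rm Rm}$ integrated by parts, gives

$$\frac d{ds}|{\rm Rm}|^2=-|\nabla{\rm Rm}|^2+\nabla{\rm Rm}*\nabla P+({\rm Rm}+P)*{\rm Rm}*{\rm Rm}.$$

By Young's inequality, and since ${\cal D}=2|\nabla A|^2$,

$$\dot{\cal D}\le-|\nabla^2A|^2+C\big({\cal D}^2+|{\rm Rm}|{\cal D}+{\cal D}^{1/2}|\nabla{\rm Rm}|\big), \tag{24}$$

$$\frac d{ds}|{\rm Rm}|^2\le-\tfrac12|\nabla{\rm Rm}|^2+M{\cal D}|\nabla^2A|^2+C\big(|{\rm Rm}|+{\cal D}\big)^3, \tag{25}$$

for some constant $M\ge1$. Estimates of this type are familiar from the Ricci flow coupled to a harmonic map flow [19]. In the combination $\Theta^2=|{\rm Rm}|^2+M{\cal D}^2$, the positive term containing $\nabla^2A$ is absorbed, and

$$\frac d{ds}\Theta^2\le-\tfrac14|\nabla{\rm Rm}|^2+C\Theta^3 . \tag{26}$$

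Thus $\dot\Theta\le C\Theta^2$. If $\Theta$ were bounded, so would $|\dot K|$ be, and the flow could be continued past $s_*$. So $\Theta$ is unbounded, and $\Theta\ge1/C\tau$.

For the upper bound, we use the gap theorem of Böhm, Lafuente and Simon [11]: every homogeneous Riemannian manifold satisfies $|{\rm Rm}|\le C|{\rm Ric}|$, with $C$ depending only on the dimension. As in their treatment of the Ricci flow, we apply it to the scalar curvature. For some constant $\kappa>0$,

$$\dot{\cal R}=|{\rm Ric}|^2-\langle{\rm Ric},P\rangle\ \ge\ 2\kappa\,\Theta^2-C{\cal D}^2 . \tag{27}$$

The last term is new, and (16) lets us absorb it. Put $I(s)=\int_{s_0}^s\Theta^2$. Then $\Theta\le\Theta(s_0)+CI$, so that $I\to\infty$ and

$$\int_{s_0}^s{\cal D}^2\le\big(\Theta(s_0)+CI(s)\big)\int_{s_0}^{s_*}{\cal D}.$$

The last integral is as small as we please if $s_0$ is close to $s_*$. Integrating (27) then gives ${\cal R}\ge\kappa I-C$.

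On the other hand, ${\cal R}\le C\Theta=C\dot I^{1/2}$. Near $s_*$ we therefore have $\dot I\ge I^2/C$, and hence $I\le C/\tau$. We conclude that $\Theta\le C/\tau$ and ${\cal R}\ge\Theta/C\ge1/C\tau$. These are the curvature bounds in (iii).

To obtain (7), let $\varepsilon(\tau)=\int_{s_*-4\tau}^{s_*}{\cal D}\,ds$, which tends to zero by (16). By (26), the integral of $|\nabla{\rm Rm}|^2$ over $[s_*-4\tau,\,s_*-\tau]$ is at most $C/\tau^2$. There is a point of $[s_*-4\tau,\,s_*-2\tau]$ at which ${\cal D}\le\varepsilon/2\tau$. We integrate (24) from that point to $s_*-\tau$ and use the Cauchy-Schwarz inequality on its last term. This gives

$${\cal D}(s_*-\tau)+\int_{s_*-2\tau}^{s_*-\tau}|\nabla^2A|^2\,ds\ \le\ \frac{C(\varepsilon+\sqrt\varepsilon)}{\tau},$$

which completes the proof of (iii).

To interpret this result, expand the Lagrangian with $\chi=KA^{-1}$ and $\rho=KA$ in normal coordinates of $K$. The cubic vertices are proportional to $\nabla A$, and the quartic ones to ${\rm Rm}$, $\nabla^2A$ and $(\nabla A)^2$. The running coupling is $g^2=|{\rm Rm}|$, which is of order $1/\tau$. Equation (7) says that $\nabla A=o(g)$, and that $\nabla^2A=o(g^2)$ in mean square over each octave of $\tau$.

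The antisymmetric part of $\nabla^2A$ is the commutator of ${\rm Rm}$ with $A$. So a curvature component is negligible, in the same sense, if its last two indices belong to different limiting velocities. The symmetries of ${\rm Rm}$ and the first Bianchi identity then leave only components whose four indices share one velocity. These are the vertices of a sum of decoupled relativistic models.

It remains to prove (iv). Let $G$ be simple of rank at least two, and let $\mathfrak h$ be the $su(2)$ of a long root. Then $\mathfrak m$ is non-zero and contains only spins $0$ and $1/2$. By Schur's lemma, all $H$-invariant couplings have the block form used in (23), and the flow preserves this form.

Start with $K=1$ and $A=2$ on $\mathfrak m$, and with $K=\epsilon_0\ll1$ and $A=1$ on $\mathfrak h$. As long as $K$ stays near $1$ on $\mathfrak m$, Eq. (23) and O'Neill's formulas bound ${\cal D}$ and the $\mathfrak m$ block of ${\rm Ric}$ uniformly in $\epsilon$. They also bound ${\rm Ric}$ on $\mathfrak h$ from below by the Ricci tensor of $H$. Hence $\dot\epsilon\le-1/C+C\epsilon$, and the flow ends at $s_*=O(\epsilon_0)$.

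During this interval, the $\mathfrak m$ block of $K$ and all the traces ${\rm tr}A^r$ change by only $O(\epsilon_0)$. The limiting velocities are therefore close to $1$ and $2$. A subgroup becomes strongly coupled before the velocities can equalize, which is the possibility that (20) excludes for $SO(3)$.

In conclusion, the flow observed in Ref. [1] for one family of couplings is a theorem for the whole 21-dimensional coupling space. It covers the entire spiral phase of (1), including $\delta\neq0$, as well as spin tubes and noncoplanar chains, and it requires no knowledge of their bare couplings beyond positivity. Our proofs concern the perturbative flow of the NLSM, which we have taken to describe the chain at large $S$ in the usual way. They do not include tunneling between the $Z_2$ soliton sectors, which distinguishes integer from half-integer spin [1]. It would be interesting to extend (iii) to models with torsion, such as the flag manifold theories of $SU(n)$ chains [13].

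&nbsp;

**References**

[1] S. Rao and D. Sen, *Field Theories of Frustrated Antiferromagnetic Spin Chains*, arXiv preprint (June 1995); a longer account is arXiv:cond-mat/9604044.

[2] S. Rao and D. Sen, Nucl. Phys. B **424** (1994) 547; D. Allen and D. Sénéchal, Phys. Rev. B **51** (1995) 6394.

[3] T. Dombre and N. Read, Phys. Rev. B **39** (1989) 6797.

[4] E. Ogievetsky, N. Reshetikhin and P. Wiegmann, Nucl. Phys. B **280** (1987) 45.

[5] S. Chadha and H. B. Nielsen, Nucl. Phys. B **217** (1983) 125.

[6] D. Charrier, S. Capponi, M. Oshikawa and P. Pujol, Phys. Rev. B **82** (2010) 075108, arXiv:1005.0711.

[7] D. Friedan, Phys. Rev. Lett. **45** (1980) 1057.

[8] P. Azaria, B. Delamotte, T. Jolicoeur and D. Mouhanna, Phys. Rev. B **45** (1992) 12612.

[9] J. Isenberg and M. Jackson, J. Diff. Geom. **35** (1992) 723.

[10] C. Böhm, Comment. Math. Helv. **90** (2015) 543.

[11] C. Böhm, R. Lafuente and M. Simon, *Optimal curvature estimates for homogeneous Ricci flows*, arXiv:1604.02625, Theorem 4 and the remark following it.

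[12] S. Randjbar-Daemi and J. Strathdee, *The renormalization group for flag manifolds*, arXiv:hep-th/9211086.

[13] K. Wamer, M. Lajkó, F. Mila and I. Affleck, *Generalization of the Haldane conjecture to SU(n) chains*, arXiv:1910.08196.

[14] Z. Yan, *Strings in bimetric spacetimes*, arXiv:2105.00011.

[15] A. A. Tseytlin, Phys. Lett. B **242** (1990) 163; C. Klimčík and P. Ševera, Phys. Lett. B **372** (1996) 65.

[16] K. Sfetsos, K. Siampos and D. C. Thompson, arXiv:0910.1345; S. D. Avramis, J.-P. Derendinger and N. Prezas, arXiv:0910.0431.

[17] A. L. Besse, *Einstein Manifolds* (Springer, Berlin, 1987), Chapter 9.

[18] R. S. Hamilton, J. Diff. Geom. **17** (1982) 255.

[19] R. Müller, Ann. Sci. Éc. Norm. Supér. **45** (2012) 101.
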